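# Persistence of the Airy₁ and Airy₂ processes at every threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp asymptotics of the probability that the Airy₁ or Airy₂ process stays below a level $c$ on $[0,L]$, for every real $c$. For Airy₁, the decay rate was known for $c\ge 3/2$. We prove the prediction of Ferrari and Liu that its analytic continuation is the rate for all $c$. For Airy₂, we determine the decay rate, a power-law correction and the constant prefactor.

## 1. Introduction

The stationary processes $\mathcal A_1$ and $\mathcal A_2$ describe flat and curved interfaces in the Kardar–Parisi–Zhang class. We use the standard normalizations, with $\mathbb P(\mathcal A_1(0)\le s)=F_{\rm GOE}(2s)$ and $\mathbb P(\mathcal A_2(0)\le s)=F_{\rm GUE}(s)$. The spatial persistence problem asks for the large-$L$ behaviour of
$$P_j(c,L)=\mathbb P\big(\mathcal A_j(t)\le c\ \text{ for all } t\in[0,L]\big).$$

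### Previous results

Takeuchi and Sano [TS] measured both decay rates, at the mean level, in liquid-crystal turbulence. Using continuum statistics formulas [CQR, QR], Ferrari and Frings [FF] wrote $P_1$ and $P_2$ as explicit Fredholm determinants. They proposed the form $Ce^{-\kappa L}$ for both, and computed the Airy₁ rate numerically.

The best rigorous result is due to Ferrari and Liu [FL]. They showed that the Airy₁ rate exists for all $c$. For $c\ge3/2$ they proved
$$P_1(c,L)=Ce^{-\kappa(c)L+O(e^{-L})},\qquad \kappa(c)=-2\sum_{n\ge1}n^{-5/3}\mathrm{Ai}'(2n^{2/3}c).\tag{1}$$
They continued the series analytically to $c<0$ and gave numerical evidence that the continuation is the true rate, leaving the proof open. Their range excludes the mean level $-0.6033$. Prolhac [P] observed the same function in periodic TASEP.

For levels growing with $L$, Basu and Bhattacharjee [BaBh] found the first-order growth of the extrema of both processes. Chen and Pu [CP] proved a Gumbel law for the maximum of $\mathcal A_1$. To our knowledge, the Airy₂ decay rate had not been determined at any fixed level.

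### New results

For $\lambda\notin(-\infty,0]$ put
$$w=\sqrt\lambda\quad(\operatorname{Re}w>0),\qquad f(\lambda)=e^{w^3/3-2cw}.$$
The function $\vartheta(y)=y^3/3+2cy$ increases from $0$ to $\infty$ on $[y_0,\infty)$, where $y_0=\sqrt{\max(0,-6c)}$. Define $y_n>y_0$ by $\vartheta(y_n)=2\pi n$ for $n\ge1$.

**Theorem 1.** *Let $c\in\mathbb R$. Choose any $y\in(y_0,y_1)$ and set*
$$\kappa_1(c)=\frac{y^2}{2}-\frac{2cy^3}{3\pi}-\frac{y^5}{15\pi}-\frac1{2\pi}\int_{\mathbb R}\log\big|1-f(-y^2+it)\big|\,dt.\tag{2}$$
*There is $C_1(c)\in(0,\infty)$ such that, for every $0<\nu<6\pi/y_1$,*
$$P_1(c,L)=C_1(c)\,e^{-\kappa_1(c)L}\big(1+O(e^{-\nu L})\big)\qquad(L\to\infty).$$
*The function $\kappa_1$ does not depend on $y$, is real analytic on $\mathbb R$, and equals the series in (1) for $c>0$.*

For Airy₂ define
$$\rho(x)=\frac1{\pi^2(\mathrm{Ai}(x)^2+\mathrm{Bi}(x)^2)},\qquad \xi(x)=\int_x^\infty\rho,\qquad \kappa_2(c)=\int_c^\infty\xi .$$
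Thus $\pi\xi$ is the continuous branch of $\arctan(\mathrm{Ai}/\mathrm{Bi})$ that vanishes at $+\infty$.

**Theorem 2.** *For every $c_0\in\mathbb R$, uniformly in $c\ge c_0$ as $L\to\infty$,*
$$P_2(c,L)=C_2(c)\,L^{-\xi(c)^2}e^{-\kappa_2(c)L}\Big(1+O\Big(\frac{\log^2L}{L}\Big)\Big).$$
*Here, with $G$ the Barnes function,*
$$C_2(c)=\frac{G(1+\xi(c))^2}{(2\pi)^{\xi(c)}}\exp\Big\{\int_c^\infty\!\!\int_c^\infty\!\rho(s)\rho(t)\log\frac{|s-t|}{(s-c)(t-c)}\,ds\,dt+\int_c^\infty\!\rho(s)\log\frac{\rho(c)}{\rho(s)}\,ds\Big\}.$$

Since $\xi>0$, the purely exponential form fails for Airy₂ at every level. The uniformity in $c$ also gives the Airy₂ counterpart of [CP].

**Corollary 3.** *Let $M_L=\max(0,\max_{[0,L]}\mathcal A_2)$. For every $x\in\mathbb R$,*
$$\mathbb P\Big(\tfrac43M_L^{3/2}\le\log L-\tfrac13\log(48\pi^3\log L)+x\Big)\longrightarrow e^{-e^{-x}}.$$

As a check not used in the proofs, rough quadrature gives $\kappa_1(-0.6033)\approx2.89$, consistent with the table in [FF]. At the Airy₂ mean $c=-1.7711$ it gives $\kappa_2\approx0.85$ and $\xi^2\approx0.54$. The measured rate is $0.87(6)$ [TS].

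We do not evaluate $C_1$ in closed form, and we do not treat persistence above a level.

### Method

Baik and Bothner [BB], building on [BC], observed that the real Ginibre edge operator is not integrable in the sense of [IIKS], but becomes so after Fourier conjugation. Nonlinear steepest descent then applies. We use this idea with the transform adapted to each process: the Fourier–Laplace transform for Airy₁ and the Airy transform for Airy₂. It avoids the trace expansion whose convergence restricts $c$ in [FL].

The confluent hypergeometric parametrix in Section 4 is of the type used in [IK]. Letting its parameter vary follows [KKMST]. The factor $L^{-\xi^2}$ is an analogue of the X-ray edge singularity of [ND].

**Notation.** We write
$$\mathrm{Up}(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \mathrm{Lo}(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t^{\sigma_3}=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
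Horizontal lines are oriented rightwards and vertical lines upwards. The subscripts $+$ and $-$ denote boundary values from the left and the right.

## 2. Reduction to integrable kernels

### 2.1 The determinant formulas

Put $\epsilon=0$ for Airy₁ and $\epsilon=1$ for Airy₂. Let $H=-\partial_u^2+\epsilon u$ and $p_L(u)=(4\pi L)^{-1/2}e^{-u^2/(4L)}$. Let $b$ be a Brownian bridge from $u$ to $v$ in time $L$, with diffusion coefficient 2. Set
$$T(u,v)=p_L(u-v)\,\mathbb E\big[e^{-\epsilon\int b};\ \max b\ge0\big],\qquad 
\Lambda(u,v)=p_L(u-v)\,\mathbb E\big[e^{-\epsilon\int b};\ \max b<0\big].$$
Their sum is the heat kernel of $H$, namely $p_L(u-v)e^{\epsilon(L^3/12-L(u+v)/2)}$. We use the following data.

| | $\Sigma$ | $\psi_\lambda(u)$ | $\omega(\lambda)$ |
|---|---|---|---|
| Airy₁ | $1+i\mathbb R$ | $e^{-wu}$ | $f(\lambda)e^{-L\lambda}/(4\pi i w)$ |
| Airy₂ | $(c,\infty)$ | $\mathrm{Ai}(u+\lambda)$ | $e^{-L\lambda}$ |

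In both cases $H\psi_\lambda=-\lambda\psi_\lambda$. Put
$$B(u,v)=\int_\Sigma\psi_\lambda(u)\psi_\lambda(v)\,\omega(\lambda)\,d\lambda.$$
Then $B_0=(T+\Lambda)B$ has kernel $\mathrm{Ai}(u+v+2c)$ for Airy₁. For Airy₂ it is the Airy kernel shifted by $c$.

After a shift by $c$, the theorems of [QR] and [CQR] state that $P_j=\det(I-B_0+\Lambda B)$; see [FF, §3]. That is,
$$P_j(c,L)=\det(I-TB)_{L^2(\mathbb R)}.\tag{3}$$
The determinant is a Fredholm series, unchanged by conjugating the kernel with a positive function.

The kernel $\Lambda$ vanishes unless $u,v<0$. There it equals $p_L(u-v)-p_L(u+v)$ if $\epsilon=0$. If $\epsilon=1$, then by [M] and [FF, §3],
$$\Lambda(u,v)=\int_{\mathbb R}e^{Ls}\varphi_s(u)\varphi_s(v)\rho(s)\,ds,\qquad 
\varphi_s(u)=\pi\big(\mathrm{Ai}(s)\mathrm{Bi}(u+s)-\mathrm{Bi}(s)\mathrm{Ai}(u+s)\big).\tag{4}$$
In both cases $\Lambda$ is smooth on the closed negative quadrant, vanishes on its boundary, and satisfies $H_u\Lambda=H_v\Lambda$ inside it. Define
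$$h(v)=-\partial_u\Lambda(0^-,v),\qquad E(\lambda)=\int_{-\infty}^0h(v)\psi_\lambda(v)\,dv .$$

### 2.2 The conjugated kernel

**Proposition 4.** *We have $P_j(c,L)=\det(I-K)_{L^2(\Sigma)}$, where $K$ is trace class, acts by integration against $d\mu$, and has kernel*
$$K(\lambda,\mu)=\frac{\alpha(\lambda)\beta(\mu)-\beta(\lambda)\alpha(\mu)}{\lambda-\mu},\qquad \alpha=\sqrt\omega\,E,\quad \beta(\lambda)=\sqrt{\omega(\lambda)}\,\psi_\lambda(0).$$

*Proof.* For $u,v<0$ we have $\mathbb P(\max b\ge0)=e^{-uv/L}$. Cauchy–Schwarz therefore gives, for all real $u,v$,
$$0\le T(u,v)\le Cg(u)g(v),\qquad g(u)=e^{-\min(u,0)^2/(4L)-\epsilon Lu/2}.\tag{5}$$

Conditioned on $\max b<0$, the path $|b|$ is a three-dimensional Bessel bridge. It is thus the norm of a Brownian bridge in $\mathbb R^3$ between random points of norms $|u|$ and $|v|$. Hence
$$0\le\Lambda(u,v)\le Ce^{L(|u|+|v|)}\big(p_L(u-v)-p_L(u+v)\big)\qquad(u,v<0).$$
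Dividing by $|u|$ and letting $u\uparrow0$ gives
$$0\le h(v)\le C|v|e^{L|v|}p_L(v).\tag{6}$$

Let $q(u)=e^{-\min(u,0)^2/(8L)+\max(u,0)/2}$. The kernels
$$T_q(u,v)=\frac{T(u,v)}{q(u)q(v)},\qquad \Phi(u,\lambda)=q(u)\psi_\lambda(u)\sqrt{\omega(\lambda)}$$
are Hilbert–Schmidt. For $T_q$ this follows from (5). For Airy₁, we have $\operatorname{Re}w\ge1$ and $\|q\psi_\lambda\|_2\le Ce^{C|\lambda|}$ on $\Sigma$, while $|f|\le Ce^{-|\lambda|^{3/2}/C}$. For Airy₂, $\|q\psi_\lambda\|_2$ is bounded on $\lambda\ge c$.

Since $q^{-1}TBq=T_q\Phi\Phi^t$, cyclicity in (3) gives $P_j=\det(I-K)$ with $K=\Phi^tT_q\Phi$. The kernel of $K$ is $\sqrt{\omega(\lambda)}\sqrt{\omega(\mu)}\,N(\lambda,\mu)$, where
$$N(\lambda,\mu)=\iint\psi_\lambda(u)T(u,v)\psi_\mu(v)\,du\,dv .$$

The heat kernel $T+\Lambda$ is annihilated by $H_u-H_v$. The normal derivative of $\Lambda$ jumps across the axes, so as distributions
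$$(H_u-H_v)T=\delta(u)h(v)-h(u)\delta(v).$$
Pair this with $\psi_\lambda(u)\psi_\mu(v)$ times smooth cutoffs. The cutoffs can be removed by (5), (6) and the exponential decay of $\psi_\lambda,\psi'_\lambda$ at $+\infty$. This gives
$$(\mu-\lambda)N(\lambda,\mu)=\psi_\lambda(0)E(\mu)-E(\lambda)\psi_\mu(0).\qquad\square$$

For Airy₂ with $L=2$ and $c\ge0$, the factorization gives $\|K\|_1=O(e^{-2c})$. Stationarity and a union bound then give
$$1-P_2(c,L)\le CLe^{-2c}\qquad(c\ge0,\ L\ge2).\tag{7}$$

### 2.3 Two standard facts

**(A) Integrable operators** [IIKS, D]. Put $\mathbf v=(\alpha,\beta)^t$ and $\mathbf v^\perp=(\beta,-\alpha)$. If $\det(I-K)\ne0$, define
$$F=(I-K)^{-1}\mathbf v,\qquad Y(z)=I-\int_\Sigma\frac{F(\mu)\mathbf v^\perp(\mu)}{\mu-z}\,d\mu .$$
Then $\det Y=1$, and on $\Sigma$,
$$Y_+=Y_-(I-2\pi i\,\mathbf v\mathbf v^\perp),\qquad F=Y_\pm\mathbf v .$$
The operator $(I-K)^{-1}-I$ has kernel $\big(F_1(\lambda)F_2(\mu)-F_2(\lambda)F_1(\mu)\big)/(\lambda-\mu)$.

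In our cases the density $F\mathbf v^\perp$ is smooth and decays exponentially, as does its derivative. So $Y\to I$ uniformly at infinity. For Airy₂, $Y=O(\log|z-c|)$ at the endpoint.

**(B) Small norm** [DZ]. Fix a finite union of rays and circular arcs. Suppose that $R$ is bounded and analytic off this contour, tends to $I$ at infinity, and satisfies $R_+=R_-J$. If $\sigma=\|J-I\|_{L^1\cap L^\infty}$ is small enough, then
$$R(z)=I+\frac1{2\pi i}\int\frac{R_-(\mu)(J(\mu)-I)}{\mu-z}\,d\mu,\qquad \|R_--I\|_{L^2}=O(\sigma).$$

## 3. Proof of Theorem 1

### Step 1. A differential identity

Here $h(v)=|v|p_L(v)/L$ for $v<0$. So $E(\lambda)=\mathcal E(w)$, where
$$\mathcal E(w)=\frac1L\int_0^\infty r\,p_L(r)e^{wr}dr,\qquad \mathcal E(w)-\mathcal E(-w)=2we^{Lw^2}.$$
Put $E_0=\mathcal E(-w)$ and $E_{\rm ev}=\frac12(\mathcal E(w)+\mathcal E(-w))$. Then $E_{\rm ev}$ is entire in $\lambda$, $E_0\to0$ uniformly as $\lambda\to\infty$, and
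$$E=E_{\rm ev}+we^{L\lambda},\qquad E_0=E_{\rm ev}-we^{L\lambda}.\tag{8}$$

Since $\partial_Lh=h''$ and $h(0)=0$, integration by parts gives $\partial_LE=\lambda E+h'(0^-)$. Consequently
$$\partial_LK=\tfrac12(\alpha\otimes\beta+\beta\otimes\alpha).$$
The functions $\alpha,\beta\in L^2(\Sigma)$ are analytic in $\operatorname{Re}L>0$. Hence so are $K$, in trace norm, and $P_1$.

For real $L$, the probability $P_1$ is nonincreasing. It is positive for small $L$, by continuity of paths and positivity of $F_{\rm GOE}$. Being analytic, it is therefore positive for all $L>0$, and (A) applies. Jacobi's formula and the symmetry of $K$ give
$$\partial_L\log P_1=-\int_\Sigma F_1\beta\,d\lambda=-\lim_{\lambda\to-\infty}\lambda\,(Y_{11}(\lambda)-1).\tag{9}$$

### Step 2. The poles

The function
$$m(\lambda)=w\,\frac{1+f}{1-f}$$
is even in $w$, and hence meromorphic in $\lambda\in\mathbb C$. At each of its poles $f=1$. Off the cut $(-\infty,0]$,
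$$\log|f|=\tfrac13\operatorname{Re}w\,\big(2\operatorname{Re}\lambda-|\lambda|-6c\big),\tag{10}$$
and on the cut $f_\pm(-t^2)=e^{\mp i\vartheta(t)}$ for $t\ge0$. Also $m$ is regular at $0$ when $c\ne0$. It follows that:

* $|f|<1$ in $\operatorname{Re}\lambda<6c$, off the cut.
* The poles of $m$ in $\operatorname{Re}\lambda<6c$ are exactly the points $-y_n^2$, $n\ge1$.
* The other poles tend to infinity only in the directions $\arg\lambda=\pm\pi/3$.

The two families of poles are separated by a vertical strip of width $6c+y_1^2=6\pi/y_1$. This width is positive for every real $c$, which is why the threshold needs no restriction.

### Step 3. A scalar factorization

Let $\lambda_*=-y^2$, so that $-y_1^2<\lambda_*<\min(0,6c)$. Using the principal logarithm, define
$$S(\lambda)=\frac1{2\pi i}\int_{\lambda_*+i\mathbb R}\frac{\log(1-f(\mu))}{\mu-\lambda}\,d\mu-\frac1{2\pi}\int_{\lambda_*}^0\frac{\pi-\vartheta(\sqrt{-\mu})}{\mu-\lambda}\,d\mu ,$$
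$$d(\lambda)=\begin{cases}e^{S(\lambda)},&\operatorname{Re}\lambda<\lambda_*,\\ (1-f(\lambda))e^{S(\lambda)},&\operatorname{Re}\lambda>\lambda_*.\end{cases}$$
Then $S\to0$ uniformly at infinity. Integrating the two densities and comparing with (2) gives
$$\lim_{\lambda\to-\infty}\lambda S(\lambda)=\kappa_1.\tag{11}$$

**Lemma 5.** *The function $d$ is entire. Its zeros are exactly the poles of $m$ in $\operatorname{Re}\lambda\ge6c$. At each of them $md$ is holomorphic and nonzero.*

*Proof.* By the Plemelj formula, $d$ has no jump on the vertical line. On $(\lambda_*,0)$ we have
$$S_+-S_-=-i(\pi-\vartheta),\qquad 1-f_+=(1-f_-)e^{i(\pi-\vartheta)},$$
so $d$ has no jump there either.

On the part of this segment near $\lambda_*$ we have $0<\vartheta<2\pi$. There the principal logarithms satisfy $\log(1-f_+)-\log(1-f_-)=i(\pi-\vartheta)$. Consider the function equal to $S$ on the left of the vertical line and to $S+\log(1-f)$ on its right. It is holomorphic in a punctured neighbourhood of $\lambda_*$ and grows at most logarithmically. Its singularity is thus removable, and $d(\lambda_*)\ne0$.

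Near $0$ we have $S=-\frac12\log\lambda+O(1)$ and $1-f=O(w)$. So $d$ is bounded there, and hence entire.

Finally, $d$ can vanish only at points of $\operatorname{Re}\lambda>\lambda_*$ where $f=1$. In that half-plane $md=(1+f)we^{S}$, and $|we^S|$ is locally bounded above and away from zero. This proves the remaining claims. $\square$

### Step 4. Removing the jump

Write $a=2we^{L\lambda}$. The jump of $Y$ on $\Sigma$ is
$$J_Y=\mathrm{Up}(E)\,\mathrm{Lo}(-f/a)\,\mathrm{Up}(-E),$$
which is analytic in $\operatorname{Re}\lambda>0$. Let $\widetilde Y$ equal $Y$ for $\operatorname{Re}\lambda<1$ and $YJ_Y$ for $\operatorname{Re}\lambda>1$. Then $\widetilde Y$ is entire. Put
$$V=\widetilde Y\,\mathrm{Up}(E_{\rm ev}),\qquad W=V\,\mathrm{Up}(-me^{L\lambda})\,d^{-\sigma_3}.$$
So $V$ is entire, and $W$ is meromorphic with poles only at the poles of $m$. By (8),
$$E_{\rm ev}-me^{L\lambda}=E_0-\frac{af}{1-f}=E-\frac a{1-f}.$$
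Multiplying the matrices gives
$$W=\begin{cases}Y\,\mathrm{Up}\big(E_0-\frac{af}{1-f}\big)\,d^{-\sigma_3},&\operatorname{Re}\lambda<1,\\[3pt] Y\,\mathrm{Up}(E_0)\,e^{-S\sigma_3}\,\mathrm{Lo}(-\ell),&\operatorname{Re}\lambda>1,\end{cases}\qquad \ell=\frac{fe^{-2S}}{a(1-f)}.\tag{12}$$

### Step 5. Removing the poles

Fix $\eta>0$ with $-y_1^2+\eta<\lambda_*$ and $\eta<3\pi/y_1$. Let
$$\Omega_l=\{|\arg(-y_1^2+\eta-\lambda)|<\pi/4\},\qquad \Omega_r=\{|\lambda|>r_0,\ |\arg\lambda|<5\pi/12\}.$$
Choose $r_0$ so that $\operatorname{Re}\lambda>\max(1,6c)$ on $\overline{\Omega}_r$ and no pole lies on $\partial\Omega_r$.

By Step 2, only finitely many poles lie outside $\Omega_l\cup\Omega_r$, and they all satisfy $\operatorname{Re}\lambda\ge6c$. Surround them by closed discs of radius at most $\eta$, disjoint from each other and from $\overline\Omega_l\cup\overline\Omega_r$, on which $md\ne0$. None of these choices depends on $L$. Define
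$$R=W\cdot\begin{cases}\mathrm{Up}(md^2e^{L\lambda})&\text{in }\Omega_l,\\ \mathrm{Lo}(\ell)&\text{in }\Omega_r,\\ \mathrm{Lo}\big(e^{-L\lambda}/(md^2)\big)&\text{in the discs},\\ I&\text{elsewhere.}\end{cases}$$
In the first three regions $R$ equals, respectively,
$$Vd^{-\sigma_3},\qquad Y\,\mathrm{Up}(E_0)e^{-S\sigma_3},\qquad V\begin{pmatrix}0&-md\,e^{L\lambda}\\ e^{-L\lambda}/(md)&d\end{pmatrix}.$$
By Lemma 5, $R$ therefore has no poles, even when $m$ has multiple poles.

We also have $R\to I$ at infinity. In $\Omega_l$ this holds because $E_{\rm ev}\to0$ there by (8), and in $\Omega_r$ it is immediate. In the remaining region, (10) gives $|f|\le e^{-|\lambda|^{3/2}/C}$ for large $\lambda$, so it follows from (12).

The jumps of $R$ are the triangular factors in its definition, or their inverses. In $L^1\cap L^\infty$, the upper entries are $O(e^{-L(y_1^2-\eta)})$ and the lower entries are $O(e^{-L(6c-\eta)})$. Replace $R$ by
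$$e^{-L\tau\sigma_3/2}\,R\,e^{L\tau\sigma_3/2},\qquad \tau=(6c-y_1^2)/2.$$
This leaves $R_{11}$ unchanged, and (B) now applies with $\sigma=O(e^{-L(3\pi/y_1-\eta)})$.

Since $J-I$ has zero diagonal, (B) gives $\lim_{\lambda\to-\infty}\lambda(R_{11}-1)=O(\sigma^2)$. In $\Omega_l$ we have $R_{11}=Y_{11}e^{-S}$. Thus (9) and (11) yield
$$\partial_L\log P_1(c,L)=-\kappa_1+O\big(e^{-L(6\pi/y_1-2\eta)}\big).$$
Integrating in $L$ proves the asymptotic formula, with $0<C_1(c)<\infty$. Since (2) is the decay rate for each admissible $y$, it does not depend on $y$.

### Step 6. Analyticity

Fix $y$. The condition $0<\vartheta(y)<2\pi$ is open in $c$. By conjugation symmetry, we may replace $\log|1-f|$ by $\log(1-f)$ in (2).

On $\lambda_*+i\mathbb R$, the values of $f$ stay in a compact subset of $\mathbb C\setminus[1,\infty)$ and decay superexponentially. Both properties hold uniformly under small complex changes of $c$. Hence $\kappa_1$ is real analytic.

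By [FL], $\kappa_1$ equals the series in (1) for $c\ge3/2$. That series is analytic for $c>0$, so they agree on $(0,\infty)$. This proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

The Airy₂ kernel $K$ does not depend on $c$; only its domain $(c,\infty)$ does. The derivative of $\log\det(I-K)$ in the left endpoint is the resolvent kernel at that endpoint. So, by (A), wherever $P_2>0$,
$$\partial_c\log P_2=(F_1'F_2-F_1F_2')(c).\tag{13}$$
The primes denote derivatives in the spectral variable, with $c$ fixed.

Put $\chi^\pm=\mathrm{Bi}\pm i\,\mathrm{Ai}$, so that $\chi^\pm(z)=2e^{\pm i\pi/6}\mathrm{Ai}(e^{\pm2\pi i/3}z)$. On the real line,
$$\pi\sqrt\rho\,\chi^\pm=e^{\pm i\pi\xi},\qquad \pi\sqrt\rho\,\mathrm{Ai}=\sin\pi\xi.\tag{14}$$
The functions $\chi^\pm$ have no zeros in $|\operatorname{Im}z|\le1$, so $\rho$ and $\xi$ are holomorphic in that strip. As $\operatorname{Re}z\to+\infty$ in the strip,
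$$\xi(z)\sim\frac1{2\pi}e^{-\frac43z^{3/2}},\qquad \rho(z)\sim\frac{\sqrt z}{\pi}e^{-\frac43z^{3/2}}.\tag{15}$$
As $x\to-\infty$ we have $\rho(x)=O(|x|^{1/2})$. These facts follow from [DLMF, Ch. 9].

### Step 1. Computing $E$

Let
$$\mathcal C(z)=\int_{\mathbb R}\frac{e^{Ls}\rho(s)}{s-z}\,ds.$$

**Lemma 6.** *For real $x$,*
$$E(x)+\mathrm{Ai}(x)\,\mathcal C_\pm(x)=\frac{e^{Lx}}{\pi\chi^\mp(x)}.$$

*Proof.* We have $\varphi_s(0)=0$ and $\varphi_s'(0)=1$. So (4) gives $h(v)=-\int e^{Ls}\varphi_s(v)\rho(s)\,ds$.

If $\pm\operatorname{Im}z<0$, then $\chi^\pm(v+z)$ and its derivative are $O(e^{-\sqrt{|v|}/C})$ as $v\to-\infty$. The Wronskian identity therefore gives
$$\int_{-\infty}^0\varphi_s(v)\chi^\pm(v+z)\,dv=\frac{\chi^\pm(z)}{s-z}.$$
For $v\le0$ we have $|\varphi_s(v)|\le C(1+|\mathrm{Bi}(s)|)$, which is integrable against $e^{Ls}\rho(s)\,ds$. By Fubini,
$$\int_{-\infty}^0 h(v)\chi^\pm(v+z)\,dv=-\chi^\pm(z)\,\mathcal C(z).$$
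By (6) we may let $z\to x$. Subtracting the two identities gives $2iE=\chi^-\mathcal C_+-\chi^+\mathcal C_-$. Now use $\mathcal C_+-\mathcal C_-=2\pi i\rho e^{Lx}$ and $\pi^2\rho\chi^+\chi^-=1$. $\square$

### Step 2. Triangular jumps

Assume for now that $P_2(c,L)>0$. Let $X=Y\,\mathrm{Up}(-\mathcal C)$. For $x<c$ its jump is $\mathrm{Up}(-2\pi i\rho e^{Lx})$. By Lemma 6,
$$\mathrm{Up}(\mathcal C_-)\mathbf v=\begin{pmatrix}e^{Lx/2}/(\pi\chi^+)\\ e^{-Lx/2}\mathrm{Ai}\end{pmatrix},\qquad 
\mathbf v^\perp\mathrm{Up}(-\mathcal C_+)=\Big(e^{-Lx/2}\mathrm{Ai},\ -\frac{e^{Lx/2}}{\pi\chi^-}\Big).\tag{16}$$
So for $x>c$ the exponentially large entry cancels, and
$$X_+=X_-\begin{pmatrix}e^{-2\pi i\xi}&0\\-2\pi i\,\mathrm{Ai}^2e^{-Lx}&e^{2\pi i\xi}\end{pmatrix}.$$

Put
$$D(z)=\exp\Big(-\int_c^\infty\frac{\xi(s)}{s-z}\,ds\Big),\qquad W=XD^{-\sigma_3}.$$
Then $W\to I$ at infinity, and
$$W_+=W_-\begin{cases}\mathrm{Up}(-2\pi i\rho D^2e^{Lx}),&x<c,\\ \mathrm{Lo}\big(-2\pi i\,\mathrm{Ai}^2e^{-Lx}/(D_+D_-)\big),&x>c.\end{cases}\tag{17}$$
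Near $c$ write $D(z)=(c-z)^{\xi(z)}D_0(z)$. Then
$$\log D_0(z)=-\int_c^{c+1}\frac{\xi(s)-\xi(z)}{s-z}\,ds-\xi(z)\log(c+1-z)-\int_{c+1}^\infty\frac{\xi(s)}{s-z}\,ds.$$
This is holomorphic and bounded in $|z-c|<1/2$, uniformly in $c\ge c_0$.

### Step 3. The local model

Let $M$ and $U$ be the Kummer and Tricomi functions. For $r>0$, the connection formula [DLMF, 13.2.41] reads
$$M(a,1,-r)=e^{\pm i\pi a}\Big(\frac{U(a,1,re^{\pm i\pi})}{\Gamma(1-a)}-\frac{e^{-r}U(1-a,1,r)}{\Gamma(a)}\Big).\tag{18}$$
Put $u_a(\zeta)=\zeta^aU(a,1,\zeta)$, with principal branches. Uniformly for bounded $a$, we have $u_a(\zeta)=1+O(1/\zeta)$ at infinity and $U(a,1,\zeta)=O(\log|\zeta|)$ at zero. Subtracting the two versions of (18) gives
$$u_a(-r+i0)-u_a(-r-i0)=\frac{2\pi i}{\Gamma(a)^2}\,r^{2a-1}e^{-r}u_{1-a}(r).\tag{19}$$

For a parameter $\xi$ with $\operatorname{Re}\xi>0$, let $\gamma=\Gamma(1+\xi)/\sqrt\xi$ and
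$$\Psi(\zeta;\xi)=\begin{pmatrix}u_{-\xi}(-\zeta)&\xi\,u_{1+\xi}(\zeta)/\zeta\\ \xi\,u_{1-\xi}(-\zeta)/\zeta&u_\xi(\zeta)\end{pmatrix}.$$
Then $\Psi=I+O(1/\zeta)$ at infinity. By (19) and the reflection formula for $\Gamma$,
$$\Psi_+=\Psi_-\begin{cases}\mathrm{Up}(-2\pi i\,r^{2\xi}e^{-r}\gamma^{-2}),&\zeta=-r<0,\\ \mathrm{Lo}\big(-2\pi i\,r^{-2\xi}e^{-r}\gamma^2\pi^{-2}\sin^2\pi\xi\big),&\zeta=r>0.\end{cases}\tag{20}$$
At zero, $\Psi\,|\zeta|^{(\operatorname{Re}\xi)\sigma_3}=O(\log|\zeta|)$. Liouville's theorem therefore gives $\det\Psi=1$.

### Step 4. Matching

Let $L$ be large, $c_0\le c\le\log L$ and $\delta=1/\log L$. Constants in estimates as $L\to\infty$ now depend only on $c_0$.

In the disc $|z-c|\le\delta$, both $\xi'/\xi$ and $\rho'/\rho$ are $O(\sqrt{\log L})$. This follows from (15) and Cauchy's estimate for large $c$, and from compactness for bounded $c$. Thus $\xi(z)/\xi(c)=1+o(1)$, and $\operatorname{Re}\xi(z)>0$ in the disc.

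With $\xi=\xi(z)$ throughout, including inside $\gamma$, define
$$k(z)=e^{Lc/2}L^{-\xi}\gamma\sqrt{\rho(z)}\,D_0(z),\qquad k_0=k(c),$$
$$\Pi(z)=k^{\sigma_3}\,\Psi\big(L(z-c);\xi(z)\big)\,k^{-\sigma_3}.$$
The function $k$ is holomorphic and nonzero in the disc, with $k'/k=O(\log L)$. Hence $(k/k_0)^{\pm1}=O(1)$ there.

By (14) and (20), $\Pi$ has exactly the jumps (17) in the disc. For fixed $L$, the local behaviour of $Y$, $D$ and $\Psi$ gives $W\Pi^{-1}=O(\log^2|z-c|)$ at $c$. So $W\Pi^{-1}$ is holomorphic in the disc. Set
$$R=\begin{cases}k_0^{-\sigma_3}W\Pi^{-1}k_0^{\sigma_3},&|z-c|<\delta,\\ k_0^{-\sigma_3}Wk_0^{\sigma_3},&|z-c|>\delta.\end{cases}$$

On the circle, the jump of $R$ is
$$(k/k_0)^{\sigma_3}\Psi^{\pm1}(k/k_0)^{-\sigma_3}=I+O\big(1/(L\delta)\big).$$
On the real line outside the disc, the boundary values of $D$ and $1/D$ are at most $\delta^{-O(1)}$ in modulus. By (15), $k_0^2e^{-Lc}=e^{O((\log L)^{3/2})}$. So the jump there differs from $I$ by at most
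$$e^{O((\log L)^{3/2})}\,(1+|x-c|)\,e^{-L|x-c|}.$$

In the variable $(z-c)/\delta$ the contour is fixed, and (B) applies with $\sigma=O(\log L/L)$. With Cauchy's estimate, this gives
$$R(c)=I+O(\log L/L),\qquad R'(c)=O(\log^2L/L).\tag{21}$$
Also $\det R=1$.

### Step 5. Evaluating (13)

Let $c<x<c+\delta$ and $r=L(x-c)$. Here $D_-=(x-c)^\xi e^{i\pi\xi}D_0$. By (14) and (16),
$$F=Y_-\mathbf v=k_0^{\sigma_3}R\,(k/k_0)^{\sigma_3}\,\Psi_-(r;\xi)\begin{pmatrix}e^{r/2}r^\xi/\gamma\\ e^{-r/2}r^{-\xi}e^{-i\pi\xi}\,\gamma\sin(\pi\xi)/\pi\end{pmatrix}.$$
Apply (18) with the upper sign, for $a=-\xi$ and for $a=1-\xi$. We obtain
$$F=k_0^{\sigma_3}RZ,\qquad Z=\sqrt\xi\,e^{r/2}\begin{pmatrix}(k/k_0)\,M(-\xi,1,-r)\\ (k_0/k)\,M(1-\xi,1,-r)\end{pmatrix}.$$
Since $\det R=1$,
$$\det(F',F)=\det(Z',Z)+\det(R^{-1}R'Z,Z).$$
Now use $M(a,1,-r)=1-ar+O(r^2)$, together with (13) and (21). With all functions evaluated at $c$,
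$$\partial_c\log P_2=\xi L+2\xi\frac{k'}{k}+O\Big(\xi\,\frac{\log^2L}L\Big)=\xi L-2\xi\xi'\log L+Q+O\Big(\xi\,\frac{\log^2L}L\Big),\tag{22}$$
where
$$Q=\xi'\Big(2\xi\,\frac{\Gamma'}{\Gamma}(1+\xi)-1\Big)+\xi\frac{\rho'}\rho+2\xi\,(\log D_0)'(c).$$

### Step 6. The constant

We show that $Q=(\log C_2)'$. Put
$$I_1(c)=\int_0^\infty\rho(c+t)\log t\,dt,\qquad I_2(c)=\int_c^\infty\!\!\int_c^\infty\rho(s)\rho(t)\log|s-t|\,ds\,dt .$$
Then $I_2'=-2\rho I_1$. For $z<c$, two integrations by parts give
$$(\log D)'(z)=-\frac{\xi(c)}{c-z}-\rho(c)\log(c-z)-\int_c^\infty\rho'(s)\log(s-z)\,ds .$$
Subtract the derivative of $\xi(z)\log(c-z)$ and let $z\uparrow c$. This gives
$$(\log D_0)'(c)=\rho(c)-I_1'(c).$$

By definition,
$$\log C_2=2\log G(1+\xi)-\xi\log2\pi+I_2-2\xi I_1+\xi\log\rho-\int_c^\infty\rho\log\rho .$$
The Barnes function satisfies [DLMF, §5.17]
$$\frac{d}{d\xi}\log G(1+\xi)=\tfrac12\log2\pi-\tfrac12-\xi+\xi\,\frac{\Gamma'}{\Gamma}(1+\xi).$$
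Using $\xi'=-\rho$, we find
$$(\log C_2)'=\xi'\Big(2\xi\,\frac{\Gamma'}{\Gamma}(1+\xi)-1\Big)+2\xi\rho-2\xi I_1'+\xi\frac{\rho'}{\rho}=Q .$$

### Step 7. Integration in $c$

We first remove the positivity assumption. For fixed large $L$, the function $P_2(\cdot,L)$ is continuous and nondecreasing. It is positive at $\log L$ by (7). By (22), its logarithmic derivative is bounded on the part of $[c_0,\log L]$ where it is positive. It therefore has no zero in that interval.

Let
$$\Delta(c)=\log P_2(c,L)+\kappa_2(c)L+\xi(c)^2\log L-\log C_2(c).$$
By (7) and (15), $\Delta(c)=O(1/L)$ uniformly for $c\ge\log L$. By (22) and Step 6,
$$\Delta'(c)=O\big(\xi(c)\log^2L/L\big)\qquad(c_0\le c\le\log L).$$
Since $\xi$ is integrable on $[c_0,\infty)$, we conclude that $\Delta(c)=O(\log^2L/L)$ uniformly for $c\ge c_0$. This proves Theorem 2. $\blacksquare$

*Proof of Corollary 3.* Define $c_L>0$ by
$$\tfrac43c_L^{3/2}=\log L-\tfrac13\log(48\pi^3\log L)+x.$$
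By (15), $\kappa_2(c)\sim e^{-\frac43c^{3/2}}/(4\pi\sqrt c)$ as $c\to\infty$. Hence $L\kappa_2(c_L)\to e^{-x}$. Also $\xi(c_L)^2\log L\to0$ and $C_2(c_L)\to1$. Theorem 2 now gives $P_2(c_L,L)\to e^{-e^{-x}}$. $\square$
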